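# Sharp-interface limits of a nonstandard Cahn–Hilliard system, with or without viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how phase boundaries move in Podio-Guidugli's diffusion model of phase segregation. The answer depends on the Maxwell value $\mu_*$ of the chemical potential, which plays no role in the classical theory. If $\mu_*>0$, solutions converge to the Mullins–Sekerka flow. If $\mu_*=0$, as for the symmetric logarithmic potential, they converge to a nonlinear Stefan problem with surface tension, which does not conserve mass. Convergence holds in three dimensions, with a rate, for as long as the limit is smooth. The estimate is uniform in the two regularization parameters, which may vanish.

## 1. Problem setting

The Cahn–Hilliard system
$$\partial_t\rho=\Delta\mu,\qquad \mu=-\Delta\rho+f'(\rho)\tag{1.1}$$
is accepted as a model of phase segregation largely because of its late stage. Once the phases have separated, their common boundary obeys the Mullins–Sekerka law [1, 3].

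Podio-Guidugli [14] replaced the mass balance in (1.1) by a balance of microenergy. Colli, Gilardi, Podio-Guidugli and Sprekels [4] regularized the resulting system as
$$(\varepsilon+2\rho)\partial_t\mu+\mu\,\partial_t\rho=\Delta\mu,\qquad \delta\,\partial_t\rho-\Delta\rho+f'(\rho)=\mu,\tag{1.2}$$
with homogeneous Neumann conditions. They proved well-posedness for $\varepsilon,\delta>0$, with $\mu\ge0$. The model itself is the case $\varepsilon=\delta=0$, and in [5], where $\varepsilon$ is sent to zero, they name the removal of both parameters as the final aim of their project. The gradient term is removed, without rescaling, in [6]. To our knowledge, no law of motion for the interfaces of (1.2) has been established, so it was not known whether (1.2) and (1.1) describe the same phenomenon.

Let $\mu_*$ be the slope of the common tangent to the wells of $f$. A flat interface can be at rest only if $\mu=\mu_*$, so the relevant range is $\mu_*\ge0$. In a container of size $\eta^{-1}$, with $\eta$ small, we prove the following.

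* If $\mu_*>0$, then on the time scale $\eta^{-3}$ *the solutions follow the Mullins–Sekerka flow*, uniformly in $\varepsilon,\delta\in[0,1]$.
* If $\mu_*=0$, then on the time scale $\eta^{-2}$ *they follow a Stefan problem with surface tension whose latent heat is proportional to the chemical potential*. Here $\delta$ becomes a coefficient of kinetic undercooling, and it may be zero.

In particular, *the joint limit $\varepsilon,\delta,\eta\to0$ exists, with no relation imposed among the three parameters*. Moreover, the linear part of $f$, which is irrelevant in (1.1), decides whether (1.2) coarsens as (1.1) does.

For classical phase-field systems, smooth limits were justified by matched asymptotics, for specially constructed data, in [1, 2], and weak limits were studied in [3, 17]. The closest earlier works use relative entropies. Fischer, Hensel, Laux and Simon [11] proved weak–strong uniqueness for the Mullins–Sekerka flow. Dong [8] obtained optimal rates for (1.1) by optimizing a relative entropy over Lipschitz displacements; for (1.1), his rate is better than ours. Both arguments use harmonic potentials and conservation of mass. Neither is available for (1.2), and when $\delta=0$ there is no control of $\partial_t\rho$ either. We know of no earlier relative entropy proof for a Stefan problem with surface tension and no undercooling.

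We borrow the relative interfacial energy from Fischer, Laux and Simon [12], and the form of the bulk term goes back to Dafermos [7]. Correcting the comparison solution by means of a height function is an idea of Fischer and Hensel [10], and matching it with the curvature on the perturbed interface comes from [11]. The new point is the construction of the height. We read it off the *microentropy* $-\rho\mu^2$, at a resolution proportional to the distance from the interface. This gives it a time derivative that the dissipation controls. Luckhaus [13] used the enthalpy in a related way to obtain compactness.

## 2. Main results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and $Q=\Omega\times(0,T)$. We set $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_\nu v=0\}$. The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$.

Let $f\in C^2(0,1)$, with $f''$ bounded below, $f'(0+)=-\infty$ and $f'(1-)=+\infty$. We assume that, for some $0<\rho_-<\rho_+<1$, $\mu_*,f_*\in\mathbb R$ and $c_0>0$,
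$$F(r):=f(r)-\mu_*r-f_*\ \ge\ c_0\min_\pm|r-\rho_\pm|^2,\qquad F(\rho_\pm)=0 .\tag{2.1}$$
The potential $r\log r+(1-r)\log(1-r)+\Theta r(1-r)$, $\Theta>2$, satisfies (2.1) with $\mu_*=0$. We put
$$\ell=\rho_+-\rho_-,\qquad \sigma=\int_{\rho_-}^{\rho_+}\sqrt{2F},\qquad \chi=\frac1\sigma\int_{\rho_-}^{\rho}\sqrt{2F}\,1_{[\rho_-,\rho_+]}\in[0,1].$$

Consider (1.2) in $\eta^{-1}\Omega$. Multiply lengths by $\eta$ and times by $\lambda\eta^2$, and write $\mu=\mu_*+\eta m$. With $g=\rho+\varepsilon/2$, $k=\lambda\mu_*/\eta$ and $\beta=\lambda\delta$, we obtain
$$2\lambda g\,\partial_tm+(k+\lambda m)\,\partial_t\rho=\Delta m,\tag{2.2}$$
$$\beta\eta\,\partial_t\rho-\eta\Delta\rho+\eta^{-1}F'(\rho)=m\qquad\text{in }Q.\tag{2.3}$$
We study (2.2)–(2.3) for fixed $k\in\mathbb R$ and arbitrary $\lambda,\beta,\varepsilon\in[0,1]$. A *solution* is required to satisfy
$$\begin{gathered}m\in H^1(0,T;H)\cap L^2(0,T;W),\qquad \rho\in H^1(0,T;V)\cap L^\infty(0,T;W),\\ r_*\le\rho<1,\qquad F'(\rho)\in L^\infty(0,T;H),\end{gathered}\tag{2.4}$$
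for a fixed $r_*>0$. Let $\varepsilon,\delta>0$, $\mu(0)\in V$, $\mu(0)\geq0$, $\rho(0)\in W$ and $f'(\rho(0))\in H$. Then [4, Thm. 2.1] provides a solution with this regularity. By [5, Lemma 3.1] it has a positive lower bound, which depends only on $f$ and $\inf\rho(0)$.

We now state the limit problem. Let $\Sigma(t)\subset\Omega$, $t\in[0,T]$, be smoothly evolving, nonempty, closed surfaces that separate two phases $\Omega^\pm(t)$. Let $d$ be the signed distance from $\Sigma(t)$, positive in $\Omega^+$. On $\Sigma$ we set $n=\nabla d$, $\mathcal V=\partial_td$ and $\mathcal K=-\Delta d$. We write $\bar\chi=1_{\Omega^+}$, $\bar\rho=\rho_-+\ell\bar\chi$, and $[\![\cdot]\!]$ for the trace from $\Omega^+$ minus the trace from $\Omega^-$.

Given $\bar\lambda,\bar\beta,\bar\varepsilon\in[0,1]$, a *classical solution* is a pair $(\Sigma,\bar m)$ with the following properties. The function $\bar m$ is continuous on $\overline Q$ and is $C^2$ in $(x,t)$ on the closure of each phase. It satisfies $k+\bar\lambda\bar m>0$, $\partial_\nu\bar m=0$ on $\partial\Omega$, and
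$$\begin{aligned}\bar\lambda(\bar\varepsilon+2\rho_\pm)\,\partial_t\bar m&=\Delta\bar m&&\text{in }\Omega^\pm,\\ \ell(k+\bar\lambda\bar m)\,\mathcal V&=[\![\partial_n\bar m]\!]&&\text{on }\Sigma,\\ \sigma(\bar\beta\,\mathcal V+\mathcal K)&=\ell\bar m&&\text{on }\Sigma.\end{aligned}\tag{2.5}$$

Fix $r_0\le1$ such that $d$ is smooth on $\{|d|\le3r_0\}\subset\Omega$. Choose a smooth even $\zeta$ supported in $(-r_0,r_0)$, with $\zeta(0)=1$ and $0\le\zeta(r)\le1-r^2/r_0^2$ there. Set $\xi=\zeta(d)\nabla d$ and
$$E=\int_\Omega\Big(\frac\eta2|\nabla\rho|^2+\frac1\eta F(\rho)-\sigma\,\xi\cdot\nabla\chi\Big),\qquad \mathcal E=E+\lambda\|m-\bar m\|^2,$$
$$\omega=|\lambda-\bar\lambda|+|\beta-\bar\beta|+\bar\lambda|\varepsilon-\bar\varepsilon|,\qquad \alpha=\mathcal E(0)+\|\rho(0)-\bar\rho(0)\|_1^2+\eta+\omega .$$
The integrand of $E$ is nonnegative. Here is the main result.

**Theorem 2.1.** *Let $(\Sigma,\bar m)$ be a classical solution of (2.5) on $[0,T]$. There are $\alpha_0,C_*>0$, independent of $\eta,\lambda,\beta,\varepsilon$, such that every solution of (2.2)–(2.4) with $\alpha\le\alpha_0$ satisfies*
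$$\sup_{[0,T]}\big(\mathcal E+\|\rho-\bar\rho\|_1^2\big)+\int_0^T\|m-\bar m\|^2\,dt\ \le\ \alpha\,\exp\big(C_*|\log\alpha|^{2/3}\big).\tag{2.6}$$

No expansion of the data is required. The quantities $E(0)$ and $\|\rho(0)-\bar\rho(0)\|_1$ tend to zero as soon as $\rho(0)\to\bar\rho(0)$ in $L^1(\Omega)$ and the interfacial energy tends to $\sigma|\Sigma(0)|$.

We call the data *well prepared* if $\mathcal E(0)+\|\rho(0)-\bar\rho(0)\|_1^2=O(\eta)$. An example is $m(0)=\bar m(0)$ and $\rho(0)=\rho_1(d/\eta)$, made constant far from $\Sigma(0)$, where $\rho_1'=\sqrt{2F(\rho_1)}$ is the transition profile. Write
$$\operatorname{err}=\sup_{[0,T]}\|\rho-\bar\rho\|_1+\|m-\bar m\|_{L^2(Q)} .$$
The choices $\lambda=\eta$, $\bar\lambda=\bar\beta=0$ and $\lambda=\bar\lambda=1$, $\bar\beta=\bar\delta$ give the two announced limits.

**Corollary 2.2.** *Let $\mu_*>0$ and $\lambda=\eta$. Let $(\Sigma,\bar m)$ be a classical solution of the Mullins–Sekerka problem*
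$$\Delta\bar m=0\ \text{ in }\Omega^\pm,\qquad \ell\mu_*\mathcal V=[\![\partial_n\bar m]\!],\qquad \ell\bar m=\sigma\mathcal K\ \text{ on }\Sigma .$$
*For well-prepared data and every $\vartheta<1/2$, we have $\operatorname{err}=O(\eta^\vartheta)$, uniformly in $\varepsilon,\delta\in[0,1]$.*

**Corollary 2.3.** *Let $\mu_*=0$, $\lambda=1$ and $\bar\varepsilon,\bar\delta\in[0,1]$. Let $(\Sigma,\bar m)$, with $\bar m>0$, be a classical solution of*
$$(\bar\varepsilon+2\rho_\pm)\partial_t\bar m=\Delta\bar m\ \text{ in }\Omega^\pm,\qquad \ell\bar m\mathcal V=[\![\partial_n\bar m]\!],\qquad \ell\bar m=\sigma(\bar\delta\mathcal V+\mathcal K)\ \text{ on }\Sigma .\tag{2.7}$$
*For well-prepared data and every $\vartheta<1/2$, we have $\operatorname{err}=O\big((\eta+|\varepsilon-\bar\varepsilon|+|\delta-\bar\delta|)^\vartheta\big)$.*

**Remark 2.4.** For $\bar\delta=0$, the interface in (2.7) is mean convex and moves with speed $[\![\partial_n\bar m]\!]/(\sigma\mathcal K)$. In this case (2.7) is a thermodynamically consistent Stefan problem in the sense of [16]. The temperature is $\theta=1/\bar m$, the free energies are $-(\rho_\pm+\bar\varepsilon/2)/\theta$, and the conductivity is $\theta^{-2}$. The conserved quantity is not the mass but $\int_\Omega(\bar\varepsilon+2\bar\rho)\bar m-\sigma|\Sigma|$. Local well-posedness and regularity are proved in [15, 16]; for the Mullins–Sekerka problem, see [9].

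For $\bar\delta>0$, we have $\sigma\bar\delta\frac{d}{dt}|\Omega^+|=\int_\Sigma(\ell\bar m-\sigma\mathcal K)$. Hence a convex inclusion of $\Omega^-$ always loses volume, whereas the Mullins–Sekerka flow preserves it.

**Remark 2.5.** The theorem takes the classical solution as given and says nothing beyond its first singularity. Nor does it assert that (1.2) is solvable for $\delta=0$ and fixed $\eta$; in that case it applies to any solution in the class (2.4). By uniformity and lower semicontinuity, the bounds on $\operatorname{err}$ also hold for every weak limit point of the solutions of [4] as $\varepsilon,\delta\to0$, whether or not that limit solves an equation.

Section 3 collects the properties of $E$, Section 4 constructs the corrector, and Section 5 proves Theorem 2.1.

Throughout, we fix a small $\gamma\in(0,r_0/2]$ and take $a>0$ small in terms of $\gamma$. We work on a time interval $[t_0,t_1]$ on which
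$$\mathcal E\le a,\qquad \eta+\omega\le\gamma a,\qquad \|\chi-\bar\chi\|_1\le a_0 .\tag{2.8}$$
Here $a_0$ is a quarter of the least volume of a component of $\{|d(\cdot,t)|>r_0\}$, $t\in[0,T]$. Constants $C$ are independent of $\gamma,a,\eta,\lambda,\beta,\varepsilon$ and the solution. Constants $c$ may also depend on $\gamma$. The symbol $o(1)$ refers to $a\to0$ with $\gamma$ fixed.

## 3. The relative energy

**Coordinates.** Let $\Sigma_0=\Sigma(0)$, and let $\mathbf x(\cdot,t):\Sigma_0\to\Sigma(t)$ be the parametrization with $\partial_t\mathbf x=-\mathcal Vn$. In the tube $\{|d|<2r_0\}$ we write $x=\mathbf x(y,t)+rn$, so that $r=d$ and $dx=\mathcal J\,dy\,dr$ with $\mathcal J$ smooth and positive. Let $B=\partial_tx$, extended smoothly with compact support in $\Omega$. Then $D_t=\partial_t+B\cdot\nabla$ is the time derivative at fixed $(y,r)$.

Write $\nabla B[\mathbf v,\mathbf w]=\mathbf w\cdot(\mathbf v\cdot\nabla)B$. Since $D_td=0$ and $\partial_rB\perp n$ in the tube,
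$$D_t\xi\cdot\mathbf v=-\nabla B[\mathbf v,\xi],\qquad\nabla B[\xi,\xi]=0,\qquad B=-\mathcal Vn\ \text{ on }\Sigma .\tag{3.1}$$

Integrals in $dr$ extend over $|r|<2r_0$ unless specified, and $|\cdot|_p$ is the norm of $L^p(\Sigma_0)$. We set $v^*(y)=\sup_r|v(y,r)|$. The fundamental theorem of calculus and the embedding $V\subset L^6(\Omega)$ give
$$|v^*|_2^2\le C\|v\|\,\|v\|_V,\qquad|v^*|_4\le C\|v\|_V .\tag{3.2}$$

Let $\bar g=\bar\rho+\varepsilon/2$ and $\bar L=k+\lambda\bar m\ge1/C$. The first two equations of (2.5) yield, for $v\in V$,
$$\mathcal R(v):=\int_\Omega\Big(2\lambda\bar g\,\partial_t\bar m\,v+\nabla\bar m\cdot\nabla v+\bar g\operatorname{div}(\bar LvB)\Big),\qquad|\mathcal R(v)|\le C\omega\|v\|_{W^{1,1}(\Omega)} .\tag{3.3}$$
The third one says that the smooth function $\phi=-\frac\sigma\ell(\operatorname{div}\xi+\bar\beta B\cdot\xi)$ equals $\bar m$ on $\Sigma$.

**Elementary bounds.** Put $p=\sqrt\eta\,\nabla\rho$, $b_0=\sqrt{2F(\rho)/\eta}$ and $b=b_01_{\{\rho_-\le\rho\le\rho_+\}}$, so that $\sigma\nabla\chi=bp$. The integrand $e$ of $E$ satisfies
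$$2e=|p-b\xi|^2+b^2(1-|\xi|^2)+b_0^2-b^2,\qquad e\ge\sigma(|\nabla\chi|-\xi\cdot\nabla\chi).\tag{3.4}$$
Integrating $\xi\cdot\nabla\chi$ by parts shows that $\|p\|+\|b_0\|\le C$. The inequality in (3.4) gives
$$\min\{d^2,r_0^2\}|\nabla\chi|\le Ce,\qquad|\nabla\chi|-\partial_r\chi\le Ce,\qquad|\nabla_y\chi|^2\le Ce|\nabla\chi|,\tag{3.5}$$
the last two in the tube.

Let $\kappa=\rho-\rho_--\ell\chi$ and $\kappa_1=|\kappa|+\chi(1-\chi)$. By (2.1) and the identity in (3.4),
$$\kappa_1\le C\sqrt{2F(\rho)},\qquad \sqrt{2F(\rho)}\le\eta\,\xi\cdot\nabla\rho+C\sqrt{\eta e}.$$
We integrate $\xi\cdot\nabla\rho$ by parts, over $\Omega$ and along each normal segment, and obtain
$$\|\kappa_1\|_1+\Big|\int\kappa_1\,dr\Big|_2\le C(\eta+\sqrt{\eta a})\le C\sqrt\gamma\,a .\tag{3.6}$$

**Lemma 3.1.** *For $t\in[t_0,t_1]$,*
$$E(t)+\frac{\beta\eta}2\int_{t_0}^t\|D_t\rho\|^2\le E(t_0)+\int_{t_0}^t\!\!\int_\Omega(m-\phi)D_t\rho+C(t-t_0)a+C\sqrt\gamma\,a .\tag{3.7}$$
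*Moreover, at almost every time,*
$$\Big|\int_\Omega m\,\xi\cdot\nabla\rho-\ell\int_\Omega\phi\,\xi\cdot\nabla\chi\Big|\le C\big(\sqrt a+\sqrt{\beta\eta}\,\|D_t\rho\|\big).\tag{3.8}$$

**Proof.** Let $G=-\eta\Delta\rho+F'(\rho)/\eta$. For a smooth, compactly supported field $Y$,
$$\int_\Omega G\,Y\cdot\nabla\rho=\int_\Omega\big(\nabla Y[p,p]-(e+\sigma\xi\cdot\nabla\chi)\operatorname{div}Y\big).\tag{3.9}$$
By (3.1),
$$\frac d{dt}\int_\Omega\xi\cdot\nabla\chi=\int_\Omega\big(\xi\cdot\nabla\chi\operatorname{div}B-\operatorname{div}\xi\,D_t\chi-\nabla B[\nabla\chi,\xi]-\nabla B[\xi,\nabla\chi]\big).$$
Together with (3.9) for $Y=B$, this gives
$$\frac{dE}{dt}=\int_\Omega\big(G\,D_t\rho+\sigma\operatorname{div}\xi\,D_t\chi+e\operatorname{div}B-\nabla B[p-b\xi,p-b\xi]\big).$$
The last two terms are bounded by $Ce$. Equation (2.3) reads
$$G=m-\beta\eta D_t\rho+\beta\sqrt\eta\,B\cdot p,\tag{3.10}$$
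and $\sqrt\eta\,B\cdot p\,D_t\rho=\sigma B\cdot\xi\,D_t\chi+\sqrt\eta\,B\cdot(p-b\xi)D_t\rho$. By Young's inequality,
$$\frac{dE}{dt}+\frac{\beta\eta}2\|D_t\rho\|^2\le\int_\Omega\big((m-\phi)D_t\rho+\phi D_t\kappa+\sigma(\beta-\bar\beta)B\cdot\xi\,D_t\chi\big)+CE .$$
We integrate in time and move $D_t$ off $\kappa$ and $\chi$. By (3.6) and (2.8), these two terms contribute at most $C\sqrt\gamma\,a$. This proves (3.7).

For (3.8), multiply (3.10) by $\xi\cdot\nabla\rho$ and use (3.9) with $Y=\xi$. Replacing a factor $p$ by $b\xi$ costs $C\sqrt E$. Since $|\nabla\xi[\xi,\xi]|\le C\sqrt{1-|\xi|^2}$, we get $\int_\Omega\nabla\xi[p,p]=O(\sqrt E)$. Similarly,
$$\int_\Omega(B\cdot p)(\xi\cdot p)=\sigma\int_\Omega(B\cdot\xi)\,\xi\cdot\nabla\chi+O(\sqrt E).$$
The definition of $\phi$ now yields (3.8). ∎

The next lemma approximates the diffuse interface by a graph at each fixed time.

**Lemma 3.2.** *We have*
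$$\|\chi-\bar\chi\|_1\le C\sqrt a,\qquad\int_{\{|d|>\gamma\}}|\chi-\bar\chi|\le C\sqrt\gamma\,a .\tag{3.11}$$
*There are a Lipschitz function $h$ on $\Sigma_0$ and a set $Z\subset\Sigma_0$ such that*
$$|h|_2^2+|\nabla h|_2^2+|Z|\le Ca,\qquad|h|_\infty\le s_0:=(C_0\,a|\log a|)^{1/2},\tag{3.12}$$
$$\int|\chi-1_{\{r>h\}}|\,dr\le6\int\kappa_1\,dr\qquad\text{for }y\notin Z .\tag{3.13}$$

**Proof.** Let $\gamma'\in\{\gamma,r_0\}$. On each component of $\{|d|>\gamma'\}$, the function $\psi=(|\chi-\bar\chi|-\frac12)^+$ vanishes on at least half the volume, by (2.8). By (3.5), its gradient has $L^1$ norm at most $Ca/\gamma'^2$. Also, $|\chi-\bar\chi|\le4\kappa_1+8\psi^{3/2}$. The Sobolev–Poincaré inequality therefore gives
$$\int_{\{|d|>\gamma'\}}|\chi-\bar\chi|\le4\|\kappa_1\|_1+C_{\gamma'}a^{3/2}.$$
This proves the second bound in (3.11).

On each normal segment,
$$\Big(\int|\chi-\bar\chi|\,dr\Big)^2\le C\int|r||\chi-\bar\chi|\,dr\le C\int r^2|\partial_r\chi|\,dr+C\int_{|r|>r_0}|\chi-\bar\chi|\,dr .$$
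The integral of the right-hand side over $\Sigma_0$ is at most $Ca$. This gives the first bound in (3.11). It also shows that $h^0=-\int(\chi-\bar\chi)\,dr$ satisfies $|h^0|_2^2\le Ca$.

Let $e_0=\int e\,dr$. By (3.5),
$$\int|\nabla\chi|\,dr\le1+Ce_0,\qquad\int(\partial_r\chi)^-dr\le Ce_0,\qquad|\nabla h^0|^2\le Ce_0(1+e_0).$$
Let $\mathsf M$ be the maximal operator on $\Sigma_0$, and set $Z=\{\mathsf Me_0>\nu_0\}$, enlarged by a null set. We choose $\nu_0$ so small that $\int(\partial_r\chi)^-dr<1/3$ outside $Z$. The weak $(1,1)$ inequality gives $|Z|\le Ca$.

Outside $Z$ we have $\mathsf M|\nabla h^0|\le C$, so $h^0$ is $C$-Lipschitz there. Let $h$ be a $C$-Lipschitz extension with $|h|\le2r_0$. Almost everywhere outside $Z$, we have $|\nabla h|^2=|\nabla h^0|^2\le Ce_0$. The first part of (3.12) follows. For the second, use
$$|h(y)|\le C|h|_1+C\int_{\Sigma_0}\frac{|\nabla h(y')|}{|y-y'|}\,dy' .$$
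The Lipschitz bound handles $|y-y'|<\sqrt a$, and the Schwarz inequality handles the rest.

Finally, let $y\notin Z$ and $h'=\inf\{r:\chi>2/3\}$, with $h'=2r_0$ if this set is empty. Then $\chi\le2/3$ below $h'$ and $\chi\ge1/3$ above it. Hence $|\chi-1_{\{r>h'\}}|\le3\kappa_1$ and $|h-h'|\le3\int\kappa_1\,dr$, which proves (3.13). ∎

We write $\chi_h$ for the function equal to $1_{\{r>h\}}$ in the tube and to $\bar\chi$ outside.

## 4. The corrector

The gradient of $\bar m$ jumps across $\Sigma$, while that of $m$ changes across the diffuse interface. We therefore displace $\bar m$. The height $h$ has no regularity in time, so it will serve only in the estimates.

**Construction.** Let $S_s=\exp(s^2\Delta_{\Sigma_0})$ be the heat semigroup on $\Sigma_0$. It is self-adjoint and preserves positivity and constants. For $s\le1$ and $1\le p\le p'\le\infty$,
$$|S_s\psi|_{p'}+s|\nabla S_s\psi|_{p'}\le Cs^{2/p'-2/p}|\psi|_p,\qquad|S_s\psi-\psi|_2+s|\nabla S_s\psi|_2\le Cs|\nabla\psi|_2 .\tag{4.1}$$

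Let $s_j=2^js_0$ for $0\le j\le j_*$, where $\gamma/2<s_{j_*}\le\gamma$. Fix a smooth even cutoff $\pi$, nonincreasing in $|r|$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Set $\pi_0=\pi(r/s_0)$ and $\pi_j=\pi(r/s_j)-\pi(r/s_{j-1})$ for $j\geq1$. Let $\mathcal T$ denote truncation to $[-s_0,s_0]$. With $w=m-\bar m$ and $q=1+\lambda w/\bar L$, define
$$I_j=-\frac1\ell\int\pi(r/s_j)\,(gq^2-\bar g)\,dr,\qquad h_j=S_{s_j}\mathcal T(S_{s_j}I_j),\qquad\hat h=\sum_j\pi_j(r)\,h_j(y).$$
By (4.1),
$$|\hat h|\le s_0,\qquad|\nabla\hat h|\le C,\qquad\hat h=h_0\ \text{ for }|r|\le s_0,\qquad\hat h=0\ \text{ for }|r|\ge2\gamma .$$
By (2.4), $D_t\hat h\in L^2(t_0,t_1;L^\infty(\Omega))$.

Let $\theta=\bar m-\phi$. It is piecewise $C^2$ and vanishes at $r=0$. We set
$$z=\theta(y,r-\hat h,t)-\theta(y,r,t),\qquad\tilde m=\bar m+z,\qquad\tilde L=k+\lambda\tilde m,\qquad u=\frac{m-\tilde m}{\tilde L},$$
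with $z=0$ outside the tube. Then $\tilde L\ge1/C$ and
$$|z|\le C|\hat h|,\qquad|\nabla z|\le C,\qquad|D_tz|\le C(|\hat h|+|D_t\hat h|).\tag{4.2}$$
Let $\hat\chi$ equal $1_{\{r>\hat h\}}=1_{\{r>h_0\}}$ in the tube and $\bar\chi$ outside, and put $\hat g=\bar g+\ell(\hat\chi-\bar\chi)$. By construction, $\tilde m-\phi$ vanishes where $\hat g$ jumps. We define
$$M=\int_\Omega(g-\hat g)(\tilde m-\phi).$$

To measure errors, put $U=\|u\|_V$ and
$$P=a+\sqrt a\,U,\qquad N=\sqrt P+P/s_0,\qquad X=N^2+s_0N .$$
Note that $a/s_0^2=o(1)$ and $s_0^{4/3}a^{1/3}=Ca|\log a|^{2/3}$. Young's inequality thus shows that, for every $\tau>0$ and all sufficiently small $a$,
$$a\le X\le\tau U^2+C_\tau\,a|\log a|^{2/3}.\tag{4.3}$$

**Lemma 4.1.** *With $\Psi=|g-\bar g|+|\hat h|+|\nabla z|$, we have*
$$\|z\|^2\le C\gamma a,\qquad\lambda\|u\|^2\le Ca,\qquad|M|\le C\sqrt\gamma\,a,\tag{4.4}$$
$$\|g-\hat g\|_1+\|\nabla z+\bar L(g-\bar g)B\|^2\le cX,\tag{4.5}$$
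$$\int_\Omega\Psi|v|\le c\sqrt X\,(\|v\|+|v^*|_2)\qquad\text{for }v\in V.\tag{4.6}$$

**Proof.** For $v\in V$ and $s_0\le s\le\gamma$, set
$$\Phi_v=|\chi-\chi_h|+|\kappa|+\lambda|v|+\lambda^2v^2,\qquad[\Phi]_s=\Big|S_s\int_{|r|<2s}\Phi\,dr\Big|_2 .$$
By (3.6), (3.12) and (3.13), the first two terms of $\Phi_v$ contribute at most $C(s\sqrt a+a)$ to $[\Phi_v]_s$. For $v^2$ we use the $L^1$–$L^2$ case of (4.1). Thus
$$[\Phi_v]_s\le C(s\sqrt a+a)+C\min\big\{\sqrt s\,\lambda\|v\|+s^{-1}\lambda^2\|v\|^2,\ \ s\lambda|v^*|_2+\lambda^2|v^*|_2^2\big\}.\tag{4.7}$$

Since $|h|\le s_j$, we have $h=-\int\pi(r/s_j)(\chi_h-\bar\chi)\,dr$. Moreover,
$$|gq^2-\bar g-\ell(\chi_h-\bar\chi)|\le C\Phi_w .$$
Hence $|S_{s_j}(I_j-h)|_2\le C[\Phi_w]_{s_j}$. As $\mathcal Th=h$, truncation does not increase the distance from $h$. So (4.1) and (3.12) give
$$|h_j-h|_2+s_j|\nabla h_j|_2\le C\big(s_j\sqrt a+[\Phi_w]_{s_j}\big).\tag{4.8}$$

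*A bound that does not involve $U$.* Since $\lambda\|w\|^2\le a$, the first alternative in (4.7) yields
$$[\Phi_w]_{s_j}+|h_j-h|_2\le C\big(\sqrt{s_ja}+a/s_j\big).\tag{4.9}$$
Summing over $j$, we get $|\hat h^*|_2\le C\sqrt a$. The first two bounds in (4.4) follow. Consequently, $[\Phi_u]_{s_j}$ also obeys (4.9).

To estimate $M$, write
$$g-\hat g=\kappa+\ell(\chi-\chi_h)+\ell(\chi_h-\hat\chi),\tag{4.10}$$
and note that $|\tilde m-\phi|\le C(|d|+s_0)$. The first term contributes $C\sqrt\gamma\,a$, by (3.6). So does the second. Indeed, in $\{|d|>\gamma\}$ we use (3.11), and in $\{|d|\le\gamma\}$ we use $\|\chi-\chi_h\|_1\le Ca$, which follows from Lemma 3.2. On the support of the third term, $|\tilde m-\phi|\le C|h-h_0|$. Its contribution is at most $C|h-h_0|_2^2=o(1)a$, by (4.9). This proves (4.4).

*A sharper bound.* By (3.2) and $w=z+\tilde Lu$, we have $\lambda^2(|u^*|_2^2+|w^*|_2^2)\le CP$. The second alternative in (4.7) then gives
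$$[\Phi_w]_{s_j}+[\Phi_u]_{s_j}+|h_j-h|_2+s_j|\nabla h_j|_2\le Cs_jN .\tag{4.11}$$
From (4.10) we obtain $\|g-\hat g\|_1\le C(a+s_0N)\le CX$. As $g-\hat g$ is bounded, also $\|g-\hat g\|^2\le CX$. Furthermore,
$$\partial_r\hat h=\sum_j\pi_j'\,(h_j-h)+h\,\partial_r\pi(r/s_{j_*}),$$
so (4.11) implies $\|\nabla\hat h\|\le cN$.

The derivative $\nabla_y\theta$ is Lipschitz in $r$. So is $\partial_r\theta-[\![\partial_n\bar m]\!]1_{\{r>0\}}$. By (2.5) and (3.1), $[\![\partial_n\bar m]\!]\,n=-\ell\bar LB+O(\omega)$ on $\Sigma$. Since $\hat g-\bar g$ is supported in $\{|r|\le|\hat h|\}$, we conclude that
$$|\nabla z+\bar L(\hat g-\bar g)B|\le C(|\hat h|+|\nabla\hat h|+\omega).$$
This proves (4.5). It also shows that $\Psi\le C|\hat\chi-\bar\chi|+\Psi'$ with $\|\Psi'\|\le c\sqrt X$. Finally, $\int_\Omega|\hat\chi-\bar\chi||v|\le C|h_0|_2|v^*|_2\le C\sqrt a\,|v^*|_2$, which gives (4.6). ∎

The next lemma is the key step. It does not use the viscosity.

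**Lemma 4.2.** *At almost every time,*
$$\int_\Omega\big(|g-\hat g|+\lambda|u|+\lambda^2u^2\big)|D_t\hat h|\le c\,(X+\sqrt X\,U)+o(1)U^2 .\tag{4.12}$$

**Proof.** We first show that, with $s=s_j$,
$$|S_s\partial_tI_j|_2\le c\,s^{-1/2}(U+\sqrt X)+c\,s^{-1}U^2 .\tag{4.13}$$
Take $\psi$ with $|\psi|_2=1$, and set $v=\pi(r/s)\,S_s\psi/(\mathcal J\bar L)$. This function is supported in $\{|r|\le2s\}$. By (4.1),
$$\begin{gathered}\|v\|+|v^*|_2+\|v\|_{W^{1,1}(\Omega)}\le C,\qquad\|v\|_\infty\le Cs^{-1},\\ \|\nabla v\|\le Cs^{-1/2},\qquad|(\nabla v)^*|_4\le Cs^{-3/2}.\end{gathered}\tag{4.14}$$

Multiplying (2.2) by $k+\lambda m=\bar Lq$ gives the microentropy balance $\partial_t(g\bar L^2q^2)=\bar Lq\,\Delta m$. Since $D_t\bar g=0$, it follows that
$$\begin{aligned}\ell\int_{\Sigma_0}\psi\,S_s\partial_tI_j&=-\int_\Omega D_t(gq^2)\,\bar Lv\\&=\int_\Omega\Big(\nabla m\cdot\nabla(qv)+gq^2\big(2\lambda\,\partial_t\bar m\,v+\operatorname{div}(\bar LvB)\big)\Big)\\&=\mathcal R(v)+\int_\Omega(\mathbf J\cdot\nabla v+J_0v),\end{aligned}$$
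where
$$\mathbf J=q\nabla m-\nabla\bar m+(gq^2-\bar g)\bar LB,\qquad J_0=\nabla m\cdot\nabla q+(gq^2-\bar g)\big(2\lambda\,\partial_t\bar m+\operatorname{div}(\bar LB)\big).$$
Put $A=|u|+|\nabla u|$. From $w=z+\tilde Lu$ and (4.2) we get
$$|\nabla w-\nabla z|\le CA,\qquad|\nabla m|\le C(1+A),\qquad|q-1|\le C(|z|+|u|),\qquad|\nabla q|\le C(\Psi+A).$$
Therefore,
$$|\mathbf J|\le|\nabla z+\bar L(g-\bar g)B|+C(|z|+A+|u|A),\qquad|J_0|\le C(\Psi+A+A^2).$$
By (3.2) and (4.14), the quadratic terms satisfy
$$\int_\Omega|u|A|\nabla v|+\int_\Omega A^2|v|\le C\sqrt s\,|u^*|_4\,\|A\|\,|(\nabla v)^*|_4+\|A\|^2\|v\|_\infty\le Cs^{-1}U^2 .$$
The remaining terms are at most $cs^{-1/2}(U+\sqrt X)$, by (3.3), Lemma 4.1 and (4.14). This proves (4.13).

Next, $|\partial_th_j|\le S_{s_j}|S_{s_j}\partial_tI_j|$. Since $S_s$ is self-adjoint,
$$\int_\Omega\Phi_u|D_t\hat h|\le C\sum_j[\Phi_u]_{s_j}\,|S_{s_j}\partial_tI_j|_2 .$$
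We pair the first term of (4.13) with (4.11), and the second with (4.9). The sum is then at most
$$cN(U+\sqrt X)\sum_js_j^{1/2}+cU^2\sum_j\Big(\sqrt{\frac a{s_j}}+\frac a{s_j^2}\Big)\le c\,(X+\sqrt X\,U)+o(1)U^2 .$$
By (4.10), it remains to treat $|\chi_h-\hat\chi|$. This function is supported in $\{|r|\le s_0\}$, where $\hat h=h_0$. It contributes at most $C|h-h_0|_2\,|S_{s_0}\partial_tI_0|_2$, which is estimated like the term $j=0$ above. ∎

## 5. Stability

In this section we prove Theorem 2.1. We set
$$\mathcal H=\lambda\int_\Omega g\tilde Lu^2,\qquad\mathcal G=E+\mathcal H-M,\qquad\mathcal D=\|\nabla u\|^2+\beta\eta\|D_t\rho\|^2 .$$
Since $g\ge r_*$, (4.4) gives
$$\mathcal E\le C(\mathcal G+C\sqrt\gamma\,a),\qquad\mathcal G\le C(\mathcal E+\sqrt\gamma\,a).\tag{5.1}$$
We abbreviate the right-hand side of (4.12), with varying constants, as $\mathcal Q$.

**First estimate: the bulk term.** We test (2.2) by $u$. Using $m=\tilde m+\tilde Lu$ and $k+\lambda m=\tilde L(1+\lambda u)$, we find, with $v=u+\frac\lambda2u^2$,
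$$\begin{aligned}\frac{d\mathcal H}{dt}+\int_\Omega\tilde L|\nabla u|^2+\int_\Omega(m-\tilde m)D_t\rho=-\int_\Omega\Big(2\lambda g\,\partial_t\tilde m\,v+\nabla\tilde m\cdot\nabla v+g\operatorname{div}(\tilde LuB)\Big).\end{aligned}\tag{5.2}$$
By (4.2),
$$|\partial_t\tilde m-\partial_t\bar m|\le C(\Psi+|D_t\hat h|),\qquad\Psi\le C.$$
Hence the terms on the right that come from $\frac\lambda2u^2$ are bounded by
$$C\int_\Omega\big(\lambda u^2+\lambda|u||\nabla u|+\lambda^2u^2|D_t\hat h|\big)\le\mathcal Q,$$
in view of (4.4) and (4.12). By (3.3), the terms that are linear in $u$ add up to
$$\begin{aligned}-\mathcal R(u)-\int_\Omega\Big(&2\lambda(g\,\partial_t\tilde m-\bar g\,\partial_t\bar m)u+\big(\nabla z+\bar L(g-\bar g)B\big)\cdot\nabla u\\&+(g-\bar g)u\operatorname{div}(\bar LB)+\lambda g\operatorname{div}(zuB)\Big).\end{aligned}$$
By (4.4) and (4.5), this is at most
$$c\sqrt X\,U+C\int_\Omega\big(\Psi|u|+\lambda|u||D_t\hat h|\big),$$
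and (4.6) and (4.12) bound it by $\mathcal Q$. Thus the right-hand side of (5.2) is at most $\mathcal Q$.

**Second estimate: the exchange term.** When (5.2) is added to (3.7), the terms containing $mD_t\rho$ cancel. What remains is $\int_\Omega(\tilde m-\phi)D_tg$. Since $\tilde m-\phi$ vanishes where $\hat g$ jumps, we have $D_t\big(\hat g(\tilde m-\phi)\big)=\hat gD_t(\tilde m-\phi)$. Therefore,
$$\int_\Omega(\tilde m-\phi)D_tg-\frac{dM}{dt}=-\int_\Omega(g-\hat g)\big(D_t(\tilde m-\phi)+(\tilde m-\phi)\operatorname{div}B\big).$$
The right-hand side is at most $C\int_\Omega|g-\hat g|(1+|D_t\hat h|)\le\mathcal Q$, by (4.5) and (4.12). Altogether,
$$\mathcal G(t)+\frac1C\int_{t_0}^t\mathcal D\le\mathcal G(t_0)+C\sqrt\gamma\,a+\int_{t_0}^t\mathcal Q .\tag{5.3}$$

**Third estimate: the mean value.** Since $\lambda$ may be small, $\mathcal H$ does not control the mean of $u$. We recover it from (3.8). Integration by parts, (3.11) and (4.6) with $v=1$ give
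$$\ell\int_\Omega\phi\,\xi\cdot\nabla\chi=\ell\int_\Sigma\phi+O(\sqrt a),\qquad\Big|\int_\Omega\tilde m\,\xi\cdot\nabla\rho-\ell\int_\Sigma\bar m\Big|\le c\sqrt X .$$
As $\phi=\bar m$ on $\Sigma$, it follows from (3.8) that
$$\Big|\int_\Omega g\operatorname{div}\big((m-\tilde m)\xi\big)\Big|\le c(\sqrt X+\sqrt{\mathcal D}).$$
On the other hand, $\int_\Omega g\operatorname{div}\xi=-\ell|\Sigma|+O(\sqrt a)$ stays away from zero. Moreover,
$$\|\nabla(m-\tilde m)\|\le C(\|\nabla u\|+\lambda\|u\|)\le C(\sqrt{\mathcal D}+\sqrt a).$$
By the Poincaré inequality,
$$U^2\le c\,(\mathcal D+X).\tag{5.4}$$

**Conclusion.** We insert (5.4) in (5.3), apply Young's inequality, and use (4.3) with $\tau$ small. Together with (5.1), this yields
$$\mathcal E(t)+\frac1{c}\int_{t_0}^tU^2\le C_1\big(\mathcal E(t_0)+\sqrt\gamma\,a\big)+c_1(t-t_0)\,a|\log a|^{2/3},\tag{5.5}$$
where $C_1$ does not depend on $\gamma$. We now fix $\gamma\le1/2$ so that $C_1(\gamma+\sqrt\gamma)\le1/4$.

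Let $a$ be small, and suppose that
$$\mathcal E(t_0)\le\gamma a,\qquad\eta+\omega\le\gamma a,\qquad\|(\chi-\bar\chi)(t_0)\|_1\le a_0/2 .\tag{5.6}$$
Consider times with $t-t_0\le(4c_1)^{-1}|\log a|^{-2/3}$. As long as (2.8) holds, (5.5) and (3.11) improve it to $\mathcal E\le a/2$ and $\|\chi-\bar\chi\|_1\le a_0/2$. Both quantities are continuous in time, so (2.8) holds on the whole interval. On it we have, by (3.6), (3.11), (4.4) and (5.5),
$$\sup\big(\mathcal E+\|\rho-\bar\rho\|_1^2\big)+\int\|m-\bar m\|^2\,dt\le ca .$$
At its endpoint, (5.6) holds with $a/\gamma$ in place of $a$.

For small $\alpha$, (5.6) holds at $t_0=0$ with $a=\alpha/\gamma$. We iterate with $a=\gamma^{-i}\alpha$, $i=1,2,\dots$, on consecutive intervals of length $(4c_1)^{-1}|\log\alpha|^{-2/3}$. At most $1+4c_1T|\log\alpha|^{2/3}$ steps are needed to reach $T$. Hence all the values of $a$ are bounded by $\alpha\exp(c|\log\alpha|^{2/3})$. This tends to zero with $\alpha$, so every step is admissible when $\alpha\le\alpha_0$. Summing the estimates over the steps gives (2.6), and Theorem 2.1 is proved. ∎
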